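\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Geodesic orbit manifolds of arbitrarily high degree}
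\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a geodesic orbit manifold measures how far it is from being naturally reductive. We show that it is unbounded, even if the isometry group is simple, and that every even number is the degree of a compact irreducible example. For manifolds with a unique geodesic graph we show that the degree is even and obtain a sharp upper bound.
\end{abstract}
\maketitle

\section{Introduction}
A geodesic orbit manifold, or g.o.\ manifold, is a Riemannian manifold in which every geodesic is an orbit of a one-parameter group of isometries. The generator of this group can be chosen to depend rationally on the initial velocity. Such a choice is called a geodesic graph, a notion which goes back to Szenthe \cite{Szenthe}. The naturally reductive spaces are the ones with a linear geodesic graph. In general the smallest possible degree of the denominator is called the degree of the manifold, see \cite{KN}.

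The first g.o.\ manifold which is not naturally reductive was found by Kaplan \cite{Kaplan}. Since then geodesic graphs have been computed one space at a time. This was done in dimensions $6$ and $7$ in \cite{KN,DKN}, where the degree is $2$. Graphs of degree $3$ and $6$ on a $13$-dimensional group of Heisenberg type appear in \cite{DK}, and the flag manifold $SO(7)/U(3)$ has degree $4$ by \cite{Dusek}. We refer to \cite{DusekSurvey} for a survey. To our knowledge no higher value has been established for an irreducible manifold, and it has remained open whether the degree of irreducible g.o.\ manifolds is bounded.

These computations solve a linear system by Cramer's rule and then cancel common factors, which is not practical for an infinite family. Furthermore, a lower bound for the degree has to take every transitive group into account. We deal with both problems by studying the stabilizers of the full isotropy representation.

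\subsection{Results}
We show that there is no bound. Our examples are of two kinds:
\begin{enumerate}[\hspace{20pt}(a)]
\item The isometry algebra is simple. Every invariant metric on $SO(2n+1)/U(n)$ which is neither normal nor symmetric has degree exactly $\lfloor n^2/2\rfloor$.
\item The isometry algebra is not semisimple. For every $r\geq 1$ there is a compact irreducible g.o.\ manifold of dimension $6r+1$ and an irreducible g.o.\ nilmanifold of dimension $4r+2$, both of degree exactly $2r$.
\end{enumerate}
The precise statements are Theorem~\ref{thm:simple} for (a) and Theorem~\ref{thm:table} for (b). In all of these examples the isotropy algebra $\h$ of the full isometry group acts with trivial generic stabilizer, so that the geodesic graph is unique. In Theorem~\ref{thm:bound} we prove that for every g.o.\ manifold with this property the degree is even and
\[
\deg(M)\leq 2\left\lfloor \tfrac13\dim\h\right\rfloor .
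\]
The nilmanifolds in (b) attain equality. Hence the degrees which occur in this class are precisely the non-negative even integers. It also follows that the largest degree of a g.o.\ manifold of dimension at most $d$ grows linearly in $d$. We do not decide whether odd degrees can occur when the generic stabilizer is non-trivial.

\section{Preliminaries}
All manifolds are connected and have dimension $d\geq 2$. Let $M=G/H$, where $G$ is a connected group of isometries, and let $\g=\h\oplus\m$ be a reductive decomposition. We identify $\m$ with the tangent space at the base point $o$ and write $AX:=[A,X]$ for $A\in\h$ and $X\in\m$. Define a quadratic map $U:\m\to\m$ by
\begin{equation}\label{eq:U}
\langle U(X),Y\rangle=\langle [X,Y]_\m,X\rangle,\qquad \forall\, Y\in\m .
\end{equation}
The geodesic lemma can then be stated as follows.

\begin{lemma}[Kowalski--Vanhecke, \cite{KV}]\label{lem:geodesic}
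Let $X\in\m$ and $A\in\h$. The curve $\tau\mapsto\exp(\tau(X+A))\cdot o$ is a geodesic if and only if
\begin{equation}\label{eq:go}
AX=U(X).
\end{equation}
\end{lemma}

Every rational map between real vector spaces can be written as $N/P$, where $P$ is a polynomial, $N$ is a polynomial map and no non-constant polynomial divides $P$ and all components of $N$. We call $P$ the \emph{denominator}. It is unique up to a constant, and it divides every polynomial $P'$ for which $P'N/P$ is polynomial.

\begin{definition}
Suppose that \eqref{eq:go} has a solution for every $X\in\m$. A \emph{geodesic graph} is an $H$-equivariant rational map $\xi:\m\to\h$, homogeneous of degree one, with $\xi(X)X=U(X)$. Its \emph{degree} is the degree of its denominator. The \emph{degree} $\deg(M)$ of a g.o.\ manifold is the minimum of these numbers over all choices of $G$, $\m$ and $\xi$.
\end{definition}

\begin{remark}\label{rem:limit}
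Suppose that a rational map $\xi$ solves \eqref{eq:go} on a dense set and satisfies $|\xi(X)|\leq C|X|$ there. Taking limit points we obtain a solution for every $X$. Thus $M$ is a g.o.\ manifold.
\end{remark}

By the \emph{full isotropy algebra} we mean the isotropy algebra of the group of all isometries of $M$. We say that a g.o.\ manifold has \emph{trivial generic stabilizer} if some tangent vector has zero stabilizer in the full isotropy algebra. The same then holds for an open and dense set of vectors. The next lemma removes the minimum from the definition of the degree.

\begin{lemma}\label{lem:unique}
Let $M$ be a g.o.\ manifold with trivial generic stabilizer. For every $G$ and $\m$ there is at most one rational solution of \eqref{eq:go}, and such a solution is equivariant and homogeneous of degree one. All geodesic graphs of $M$ have the same denominator.
\end{lemma}
\begin{proof}
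A rational solution $\xi$ defines a rational map $X\mapsto X+\xi(X)$ from $T_oM$ to the space of Killing fields. It has the same denominator as $\xi$, because the two differ by a linear map. Consider two maps of this kind, possibly for different $G$ and $\m$. Their difference $A(X)$ vanishes at $o$ and so lies in the full isotropy algebra. Lemma~\ref{lem:geodesic}, applied to the identity component of the isometry group, gives $A(X)X=0$. Hence $A(X)=0$ for generic $X$ and the two maps coincide. Equivariance and homogeneity follow from uniqueness.
\end{proof}

\section{Bounds for the degree}\label{sec:bounds}
In this section $M$ is a g.o.\ manifold of dimension $d$ and $G$ is the identity component of its isometry group. We fix an invariant inner product on $\h$.

\begin{notation}
For $X\in\m$ let $\rho_X:\h\to\m$ be the map $A\mapsto AX$. Its kernel is the stabilizer $\h_X$. The normal space of the orbit through $X$ is $\nu_X:=(\h X)^\perp$. Note that $X\in\nu_X$, and that $Y\in\nu_X$ if and only if $X\in\nu_Y$.
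\end{notation}

A first estimate comes from the solution of \eqref{eq:go} which is orthogonal to $\h_X$. This is the canonical geodesic graph, see \cite{Szenthe,KN}.

\begin{proposition}\label{prop:general}
Every g.o.\ manifold of dimension $d$ satisfies $\deg(M)\leq 2d-4$.
\end{proposition}
\begin{proof}
Let $s$ be the maximal rank of $\rho_X$. If $s=0$, then $U=0$. If $s=d-1$, then $H$ is transitive on the unit sphere and $M$ is symmetric. In both cases the degree is zero, so assume $1\leq s\leq d-2$.

Put $L_X:=\rho_X\rho_X^*$ and let $c_k(X)$ be the $k$th elementary symmetric function of its eigenvalues. This is an invariant polynomial of degree $2k$ and $c_s\neq0$. The vector $U(X)$ lies in the image of $L_X$. The Cayley--Hamilton theorem on this image shows that
\[
\xi(X)=\frac{1}{c_s(X)}\sum_{k=0}^{s-1}(-1)^{s-1-k}c_k(X)\,\rho_X^*L_X^{s-1-k}U(X)
\]
is a geodesic graph. Its degree is at most $2s$.
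\end{proof}

If the generic stabilizer is trivial, we can do better by counting the zeros of the denominator on a line normal to the orbits. For this we need to know which stabilizers such a line meets. It is known that a generic horizontal geodesic avoids the strata of codimension at least two in the orbit space, cf.\ \cite{LT}. We include the argument in the case we need.

\begin{lemma}\label{lem:line}
Suppose that the generic stabilizer is trivial. For almost every $X\in\m$ and almost every $Y\in\nu_X$, all points $q\in X+\R Y$ satisfy $\dim\h_q\in\{0,1,3\}$.
\end{lemma}
\begin{proof}
Let $c:=d-\dim\h$ be the cohomogeneity of the compact group $H$ on $\m$. There are finitely many orbit type strata $\Sigma\subset\m$. For each of them
\[
I_\Sigma:=\{(X,q):q\in\Sigma,~X\in\nu_q\}
\]
is a manifold of dimension $d+\dim(\Sigma/H)$. By Sard's theorem almost every $X$ lies in the principal stratum and is a regular value of all the projections $I_\Sigma\to\m$, $(X,q)\mapsto X$. For such $X$ we have $\dim\nu_X=c$, and $\Sigma\cap\nu_X$ is empty or a manifold of dimension $\dim(\Sigma/H)$. Therefore almost every line in $\nu_X$ through $X$ avoids all strata with $\dim(\Sigma/H)\leq c-2$.

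Let $q$ lie in one of the other strata $\Sigma$. Write $\nu_q=F\oplus F'$, where $F$ is the space of vectors fixed by $H_q$. Then $\dim F=\dim(\Sigma/H)\geq c-1$. By the slice theorem $H_q$ acts on $\nu_q$ with cohomogeneity $c$ and finite generic stabilizer. So either $F'=\{0\}$ and $H_q$ is finite, or $H_q$ acts transitively with finite stabilizer on the unit sphere of $F'$. A sphere which is finitely covered by a compact Lie group has dimension $0$, $1$ or $3$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $M$ be a g.o.\ manifold with trivial generic stabilizer and full isotropy algebra $\h$. Then $\deg(M)$ is even and $\deg(M)\leq 2\lfloor\frac13\dim\h\rfloor$.
\end{theorem}
\begin{proof}
Let $P$ be the denominator of the geodesic graph. It is homogeneous, and $\deg(M)=\deg P$ by Lemma~\ref{lem:unique}. Applying Cramer's rule to $\rho_X\xi(X)=U(X)$ shows that $P$ divides every maximal minor of $\rho_X$, with respect to any bases. In particular $P(X)\neq0$ whenever $\h_X=\{0\}$.

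The vectors $q$ with $\h_q\neq\{0\}$ form a finite union of strata. Each has codimension at least two, because $\h_q$ acts non-trivially on its normal space. Their complement is thus connected and dense, and we may assume $P\geq0$. Hence $\deg P$ is even.

Choose $X$ and $Y\in\nu_X$ as in Lemma~\ref{lem:line}, with $\h_X=\{0\}$. Since $X\in\nu_X$, the polynomial $P$ does not vanish identically on $\nu_X$ and we may also assume $P(Y)\neq0$. Then $p(s):=P(X+sY)$ has degree $\deg P$. For every point $q$ of the line we have $Y\in\nu_q$, and therefore
\begin{equation}\label{eq:sym}
\langle Aq,BY\rangle-\langle Bq,AY\rangle=\langle[A,B]q,Y\rangle=0,\qquad\forall\,A,B\in\h .
\end{equation}
Consider the polynomial
\[
\Delta(s):=\det(\rho_X^*\rho_{X+sY})=\det(\rho_X^*\rho_X+s\,\rho_X^*\rho_Y).
\]
The map $\rho_X^*\rho_X$ is positive definite and $\rho_X^*\rho_Y$ is symmetric by \eqref{eq:sym}. So all roots of $\Delta$ are real, and $\Delta$ vanishes at $s$ to order at least $\dim\h_{X+sY}$. This gives
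\begin{equation}\label{eq:count}
\sum_{s\in\R}\dim\h_{X+sY}\leq\dim\h .
\end{equation}
By the Cauchy--Binet formula $\Delta$ is a linear combination of maximal minors of $\rho_{X+sY}$. Thus $p$ divides $\Delta$ and all roots of $p$ are real.

Let $s_0$ be a root of $p$, put $q:=X+s_0Y$ and let $\h'$ be a complement of $\h_q$ in $\h$. The map $\rho_Y$ is injective on $\h_q$, because an element which annihilates $q$ and $Y$ annihilates $X$. By \eqref{eq:sym} its image $\h_qY$ is orthogonal to $\h'q$. Now
\[
\rho_{q+uY}|_{\h_q}=u\,\rho_Y|_{\h_q},\qquad \rho_{q+uY}|_{\h'}=\rho_q|_{\h'}+O(u).
\]
It follows that some maximal minor vanishes at $u=0$ to order exactly $\dim\h_q$. The multiplicity of $s_0$ is therefore at most $\dim\h_q\in\{0,1,3\}$. It is also even, since $p\geq0$. We conclude that it equals $2$ and that $\dim\h_q=3$. By \eqref{eq:count} there are at most $\lfloor\frac13\dim\h\rfloor$ such roots.
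\end{proof}

\section{Manifolds with simple isometry algebra}\label{sec:simple}
Let $n\geq2$ and let $J\in\so(2n)$ be the complex structure of $\R^{2n}=\C^n$. On $\so(2n+1)$ we use the inner product $Q(A,B):=-\frac12\tr(AB)$. We have an orthogonal decomposition
\[
\so(2n+1)=\uu(n)\oplus\vv\oplus\z,\qquad \vv=\R^{2n},\quad \z=\{Z\in\so(2n):ZJ=-JZ\},
\]
with $[A,v]=Av$ for $A\in\so(2n)$ and $v\in\vv$. The $U(n)$-modules $\vv\cong\C^n$ and $\z\cong\Lambda^2\C^n$ are irreducible and inequivalent. Up to scale the invariant metrics on the simply connected space $B_n:=SO(2n+1)/U(n)$ are thus
\[
g_t:=Q|_{\vv}\oplus t\,Q|_{\z},\qquad t>0 .
\]
The metric $g_1$ is normal, and $g_2$ is the symmetric metric of $SO(2n+2)/U(n+1)$. All of them are known to be g.o.\ metrics, see \cite{AA}. For $X=v+Z$ we have
\[
g_t([X,Y]_\m,X)=Q([v+tZ,v+Z],Y)=(t-1)Q(Zv,Y).
\]
Hence $U(X)=(t-1)Zv$, and \eqref{eq:go} becomes
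\begin{equation}\label{eq:twistor}
[A,Z]=0,\qquad Av=(t-1)Zv .
\end{equation}
We first solve this system, then show that nothing cancels in the solution, and finally determine the isometry algebra.

\begin{notation}
We write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. For $x,y\in\C^n$ the complex rank one matrix $xy^*$ is regarded as an endomorphism of $\R^{2n}$. For $Z\in\z$ we put $S:=-Z^2$, which is complex linear, Hermitian and positive semidefinite.
\end{notation}

\subsection{The geodesic graph}
Each $Z\in\z$ is antilinear. On an eigenspace of $S$ with eigenvalue $\lambda>0$ the map $Z/\sqrt\lambda$ is a quaternionic structure. Therefore there is a $Z$-invariant orthogonal decomposition into complex subspaces
\begin{equation}\label{eq:planes}
\C^n=E_0\oplus E_1\oplus\dots\oplus E_m,\qquad \dim_\C E_0=\varepsilon,\quad\dim_\C E_i=2\ \ (i\geq1),
\end{equation}
with $Z|_{E_0}=0$ and $S|_{E_i}=\lambda_i\,\id$. We call $Z$ \emph{regular} if $\lambda_1,\dots,\lambda_m$ are positive and distinct. In this case its centralizer in $\uu(n)$ is
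\begin{equation}\label{eq:centralizer}
\uu(E_0)\oplus\su(E_1)\oplus\dots\oplus\su(E_m).
\end{equation}
Let $v_i$ be the component of $v$ in $E_i$. If $Z$ is regular and $v$ has a non-zero component in each non-zero $E_i$, then the stabilizer of $v+Z$ in $\uu(n)$ is zero.

Both $Z$ and $JZ$ are skew-symmetric. So $Zv_i$ is orthogonal to the complex line $\C v_i$, and the $i$th term of
\begin{equation}\label{eq:Xi}
\Xi(v,Z):=\sum_{i=1}^m\frac{(Zv_i)v_i^*-v_i(Zv_i)^*}{|v_i|^2}
\end{equation}
lies in $\su(E_i)$ and maps $v_i$ to $Zv_i$. Consequently $A=(t-1)\Xi(v,Z)$ solves \eqref{eq:twistor}. The operator norm of $\Xi(v,Z)$ is that of $Z$, so Remark~\ref{rem:limit} applies.

To write $\Xi$ without the eigenspaces we put, for $0\leq k,l\leq m-1$,
\[
w_k:=Z^\varepsilon S^kv,\qquad \Gamma_{kl}:=\langle S^{k+l+\varepsilon}v,v\rangle,\qquad P_n(v,Z):=\det\Gamma .
\]

\begin{lemma}\label{lem:formula}
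The polynomial $P_n$ is homogeneous of degree $\lfloor n^2/2\rfloor$ and
\begin{align}
P_n(v,Z)&=\prod_{i=1}^m\lambda_i^\varepsilon|v_i|^2\prod_{i<j}(\lambda_i-\lambda_j)^2,\label{eq:Pn}\\
\Xi(v,Z)&=\sum_{k,l=0}^{m-1}(\Gamma^{-1})_{kl}\big((Zw_k)w_l^*-w_k(Zw_l)^*\big).\label{eq:Xi rational}
\end{align}
\end{lemma}
\begin{proof}
Put $u_i:=Z^\varepsilon v_i$ for $i=1,\dots,m$. These vectors are mutually orthogonal and $w_k=\sum_i\lambda_i^ku_i$. The matrix $\Gamma$ is the Gram matrix of the $w_k$, so \eqref{eq:Pn} follows from the Vandermonde determinant. The degree of $P_n$ is
\[
2m+2\varepsilon m+2m(m-1)=2m^2+2\varepsilon m=\lfloor n^2/2\rfloor .
\]
The right-hand side of \eqref{eq:Xi rational} is the trace of a real bilinear map over the real span of the $w_k$. Evaluating it in the orthogonal basis $u_1,\dots,u_m$ gives \eqref{eq:Xi} with $u_i$ in place of $v_i$. For $\varepsilon=0$ we are done. For $\varepsilon=1$ we use $Zu_i=-\lambda_iv_i$ and $|u_i|^2=\lambda_i|v_i|^2$ to see that each term is unchanged.
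\end{proof}

\subsection{The denominator}
The factors $|v_i|^2$ of \eqref{eq:Pn} are visible in \eqref{eq:Xi}. The remaining factors are forced by the jump of the stabilizer at non-regular $Z$.

\begin{proposition}\label{prop:denominator}
The denominator of $\Xi$ is $P_n$.
\end{proposition}
\begin{proof}
Let $D$ be the denominator. It divides $P_n$ by Lemma~\ref{lem:formula}. Since $\Xi$ is equivariant, $U(n)$ acts on $\R D$ by a real character. This character is trivial, so $D$ is invariant.

Fix a decomposition \eqref{eq:planes} and an orthogonal quaternionic structure $K_i$ on each of $E_1,\dots,E_m$, extended by zero. For $\mu\in\R^m$ put $Z(\mu):=\sum_i\mu_iK_i$, so that $\lambda_i=\mu_i^2$.

Suppose first that $Z(\mu)$ is regular. The $i$th term of \eqref{eq:Xi} is homogeneous of degree zero in $v_i$, is non-zero, and changes sign under $v_i\mapsto Jv_i$. So it is not a polynomial. As $|v_i|^2$ is irreducible, the map $\Xi(\cdot,Z(\mu))$ has denominator $\prod_i|v_i|^2$. This product divides $D(\cdot,Z(\mu))$, which in turn divides the non-zero polynomial $P_n(\cdot,Z(\mu))$. From \eqref{eq:Pn} we obtain
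\begin{equation}\label{eq:kappa}
D(v,Z(\mu))=\kappa(\mu)\prod_{i=1}^m|v_i|^2 .
\end{equation}
Inserting a fixed $v$ with all $|v_i|=1$ shows that $\kappa$ is a non-zero polynomial. By continuity \eqref{eq:kappa} holds for all $\mu$.

Permutations of the $\mu_i$ are realized by unitary maps which permute the $E_i$, and multiplication by $J$ on $E_i$ changes the sign of $\mu_i$. Thus $\kappa$ is a symmetric polynomial in $\lambda_1,\dots,\lambda_m$.

If $\mu_i=\mu_j$ with $i\neq j$, then the stabilizer of $Z(\mu)$ contains the group $Sp(2)$ of $E_i\oplus E_j$. This group is transitive on spheres, so it moves every $v$ to a vector with $v_j=0$. The invariance of $D$ and \eqref{eq:kappa} give $\kappa(\mu)=0$. A symmetric polynomial which is divisible by $\lambda_i-\lambda_j$ is divisible by $(\lambda_i-\lambda_j)^2$.

If $\varepsilon=1$ and $\mu_i=0$, then the stabilizer of $Z(\mu)$ contains the group $U(3)$ of $E_0\oplus E_i$. It moves every $v$ to a vector with $v_i=0$, and again $\kappa(\mu)=0$.

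We conclude that $\prod_i\lambda_i^\varepsilon\prod_{i<j}(\lambda_i-\lambda_j)^2$ divides $\kappa$. Hence $\deg D\geq\deg P_n$.
\end{proof}

\subsection{The isometry algebra}
The following lemma can be deduced from Onishchik's results on inclusions between transitive groups, see \cite{Onishchik}. We give a direct proof, whose second half is needed again in Section~\ref{sec:extensions}.

\begin{lemma}\label{lem:isometry}
For $t\neq2$ the full isotropy algebra of $(B_n,g_t)$ is $\uu(n)$.
\end{lemma}
\begin{proof}
Consider the Kirillov--Kostant form
\begin{equation}\label{eq:omega}
\omega(X,Y):=Q(J,[X,Y])=Q([J,X],Y).
\end{equation}
It is closed and invariant. There are no non-zero invariant $1$-forms, so it is also coclosed. Thus $\omega$ is harmonic and is preserved by the identity component $\hat G$ of the isometry group. The endomorphism which corresponds to $\omega$ under $g_t$ is $J$ on $\vv$ and $t^{-1}\mathrm{ad}(J)$ on $\z$. Its square has the eigenvalues $-1$ and $-4/t^2$, which are distinct. Hence the isotropy group $\hat H$ of $\hat G$ preserves $\vv$ and $\z$ and is complex linear on $\vv$.

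It follows that the distributions defined by $\vv$ and $\z$ are $\hat G$-invariant. So is the tensor which assigns to two sections of the first distribution the component of their Lie bracket in the second. At $o$ this tensor is, up to sign, the map $(v,v')\mapsto[v,v']_\z$. Its values span $\z$, because $[\vv,\vv]=\so(2n)$. An element of $\hat H$ is therefore determined by its action on $\vv$, and $\hat H$ embeds in $U(n)$.
\end{proof}

For $t\neq2$ the generic stabilizer is thus trivial, and Lemma~\ref{lem:unique} applies to the graph $(t-1)\Xi$. Together with Proposition~\ref{prop:denominator} this proves the main result of this section.

\begin{theorem}\label{thm:simple}
Let $n\geq2$ and $t\notin\{1,2\}$. The g.o.\ manifold $(SO(2n+1)/U(n),g_t)$ has isometry algebra $\so(2n+1)$. Each of its geodesic graphs has denominator $P_n$, and its degree is $\lfloor n^2/2\rfloor$.
\end{theorem}

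For $n=2$ and $n=3$ we recover the values $2$ and $4$ of \cite{KN} and \cite{Dusek}.

\section{Manifolds with non-semisimple isometry algebra}\label{sec:extensions}
To obtain every even degree we join several manifolds of positive degree along a central extension. This makes the result irreducible, while the denominators get multiplied. We do this once over a compact base and once over a Euclidean base.

\vspace{3pt}
\paragraph{\textbf{The base space is $B_{n_1}\times\dots\times B_{n_r}$}}
The construction below is the one-dimensional case of the $(\mathfrak k,B)$-extension of \cite{Storm}, applied to a base which is not naturally reductive.

Let $n_1,\dots,n_r\geq2$ be even. Put $K:=\prod_jSO(2n_j+1)$ and $H:=\prod_jU(n_j)$, and let $\chi:H\to U(1)$ be the product of the determinants. We embed $H$ in $K\times U(1)$ by $h\mapsto(h,\chi(h))$ and let $M(n_1,\dots,n_r)$ be the universal cover of $(K\times U(1))/H$. The semisimple group $K$ is transitive on this quotient, so the universal cover is compact.

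Let $e$ be the generator of $\uu(1)$. The objects of Section~\ref{sec:simple} for the $j$th factor carry a superscript $j$. We have
\[
\m=\R e\oplus\bigoplus_{j=1}^r(\vv^j\oplus\z^j).
\]
The vector $e$ is central. For $X,Y$ orthogonal to $e$, the $e$-component of $[X,Y]_\m$ is $-\sum_j\omega^j(X,Y)e$, with $\omega^j$ as in \eqref{eq:omega}. We use the metric $\beta_jg_t$ on $\vv^j\oplus\z^j$ and let $|e|=b$.

The $2r+1$ summands of $\m$ are irreducible and pairwise inequivalent, so the Ricci tensor is scalar on each. We choose the parameters such that these $2r+1$ eigenvalues are distinct, using the formulas for the canonical variation in \cite[Ch.~9G]{Besse}. The fibres of $B_n\to S^{2n}$ are totally geodesic and have positive Ricci curvature. As $t\to0$, the Ricci eigenvalue of $g_t$ on $\vv$ therefore tends to $2n-1$ and the one on $\z$ tends to infinity. Fix $t<1$ so small that the two are positive and distinct for every $n_j$. Next choose the $\beta_j$ such that the base has $2r$ distinct eigenvalues. As $b\to0$ the eigenvalues of the total space tend to these $2r$ numbers and to $0$. So they are distinct for small $b$.

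With this choice the full isotropy algebra preserves every summand and annihilates $e$. It also preserves the $e$-component of the Lie bracket of sections of $\vv^j$, which is $\omega^j$ up to sign. Hence it is complex linear on $\vv^j$. As in the proof of Lemma~\ref{lem:isometry}, its action on $\z^j$ is determined by its action on $\vv^j$. The full isotropy algebra is thus $\bigoplus_j\uu(n_j)$, and the generic stabilizer is trivial.

For $X=\sigma e+\sum_j(v^j+Z^j)$ formula \eqref{eq:U} gives
\[
U(X)=\sum_{j=1}^r\Big((t-1)Z^jv^j+a_j\big(tJ^jv^j+[J^j,Z^j]\big)\Big),\qquad a_j:=-\frac{b^2\sigma}{\beta_jt}.
\]
To solve \eqref{eq:go} we need one more map. For even $n$ define
\[
\Theta(v,Z):=J\Big(2\sum_{i=1}^m\frac{v_iv_i^*}{|v_i|^2}-\id\Big)=J\Big(2\sum_{k,l=0}^{m-1}(\Gamma^{-1})_{kl}w_kw_l^*-\id\Big),
\]
where the second equality follows as in Lemma~\ref{lem:formula}. On $E_i$ this map equals $J$ on $\C v_i$ and $-J$ on its orthogonal complement. So it has operator norm one, lies in the centralizer \eqref{eq:centralizer} and maps $v$ to $Jv$. Therefore
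\[
\xi(X)=\sum_{j=1}^r\Big(a_jJ^j+(t-1)\big(\Xi(v^j,Z^j)+a_j\Theta(v^j,Z^j)\big)\Big)
\]
solves \eqref{eq:go}, and $M(n_1,\dots,n_r)$ is a g.o.\ manifold by Remark~\ref{rem:limit}.

The denominator of $\xi$ divides $\prod_jP_{n_j}(v^j,Z^j)$ and in particular does not depend on $\sigma$. Setting $\sigma=0$ and using Proposition~\ref{prop:denominator} we see that it is divisible by each factor. The factors involve disjoint sets of variables and are thus coprime. By Lemma~\ref{lem:unique} the degree is $\frac12\sum_jn_j^2$. For $n_1=\dots=n_r=2$ we get degree $2r$ in dimension $6r+1$.

\vspace{3pt}
\paragraph{\textbf{The base space is $\R^{4r}$}}
Let $0<c_1<\dots<c_r$ and let $\mathbf i,\mathbf j,\mathbf k$ be the imaginary units of $\Hq$. Put
\[
\n:=\vv^1\oplus\dots\oplus\vv^r\oplus\z,\qquad\vv^j:=\Hq,\quad\z:=\mathrm{span}\{\mathbf i,\mathbf j\},
\]
with the standard inner product. For $Z\in\z$ let $J_Z$ act on $\vv^j$ as left multiplication by $c_jZ$. We make $\n$ into a $2$-step nilpotent Lie algebra with center $\z$ by $\langle[v,v'],Z\rangle:=\langle J_Zv,v'\rangle$. Let $N_r$ be the corresponding simply connected Lie group with its left-invariant metric. The manifold $N_1$ is Kaplan's example \cite{Kaplan}.

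By \cite{Wilson} the full isotropy algebra of a simply connected nilmanifold consists of the skew-symmetric derivations of its Lie algebra. Here these are the skew-symmetric maps $A$ which preserve $\z$ and satisfy $[A,J_Z]=J_{AZ}$ on $\z^\perp$. Such a map commutes with $J_{\mathbf i}^2+J_{\mathbf j}^2$, which equals $-2c_j^2$ on $\vv^j$. So it preserves each $\vv^j$. The rotations of $\z$ are induced by left multiplication with multiples of $\mathbf k$. If $A$ vanishes on $\z$, then on each $\vv^j$ it is right multiplication by an imaginary quaternion. Thus the full isotropy algebra is $\uu(1)\oplus\spl(1)^r$. The stabilizer of $Z+\sum_jv^j$ is zero as soon as $Z$ and all $v^j$ are non-zero.

From \eqref{eq:U} we find $U(v+Z)=J_Zv$, as in \cite{Gordon}. Equation \eqref{eq:go} is solved by the derivation which vanishes on $\z$ and acts on $\vv^j$ as right multiplication by
\[
c_j\,\frac{\overline{v^j}Zv^j}{|v^j|^2}.
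\]
This quaternion has norm $c_j|Z|$, so $N_r$ is a g.o.\ manifold by Remark~\ref{rem:limit}. It is non-constant and homogeneous of degree zero in $v^j$. Hence the denominator is $\prod_j|v^j|^2$ and the degree is $2r$.

\vspace{1em}

It remains to check irreducibility. In all our examples, including $B_n$, the listed summands of the tangent space are irreducible and pairwise inequivalent under the full isotropy algebra. None of the manifolds is flat. A non-trivial de Rham decomposition would therefore partition the summands into two sets, each of which spans an integrable distribution. However, an integrable invariant distribution which contains $\vv^j$ also contains $\z^j$ and $e$ in the first case, and $\z$ in the second. Similarly, on $B_n$ one which contains $\vv$ also contains $\z$. So no such partition exists.

The results of the last two sections are collected in the following theorem.

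\begin{theorem}\label{thm:table}
With the metrics described above, the manifolds in Table~\ref{tab:degrees} are simply connected irreducible g.o.\ manifolds with trivial generic stabilizer. Their full isotropy algebra is given in the third column and their degree in the fourth. In particular:
\begin{enumerate}[$(i)$]
\item every positive even integer is the degree of a compact irreducible g.o.\ manifold and of an irreducible g.o.\ nilmanifold,
\item the bound of Theorem~\ref{thm:bound} is attained by $N_r$ for every $r\geq1$,
\item the largest degree $\delta(d)$ of a g.o.\ manifold of dimension at most $d$ satisfies
\[
2\left\lfloor\frac{d-2}{4}\right\rfloor\leq\delta(d)\leq2d-4 .
\]
\end{enumerate}
\end{theorem}

\noindent The upper bound in $(iii)$ is Proposition~\ref{prop:general}.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
M & \dim(M) & \h & \deg(M)\\
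\hline\hline
SO(2n+1)/U(n),~t\neq1,2 & n(n+1) & \uu(n) & \lfloor n^2/2\rfloor\\
\hline
M(n_1,\dots,n_r),~n_j\mbox{ even} & 1+\sum_jn_j(n_j+1) & \bigoplus_j\uu(n_j) & \frac12\sum_jn_j^2\\
\hline
N_r & 4r+2 & \uu(1)\oplus\spl(1)^r & 2r\\
\hline
\end{array}
\]
\caption{Irreducible g.o.\ manifolds and their degrees.}\label{tab:degrees}
\end{table}

\begin{thebibliography}{99}

\bibitem{AA}
D.~Alekseevsky and A.~Arvanitoyeorgos.
\newblock Riemannian flag manifolds with homogeneous geodesics.
\newblock {\em Trans. Amer. Math. Soc.}, 359:3769--3789, 2007.

\bibitem{Besse}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer, Berlin, 1987.

\bibitem{Dusek}
Z.~Du\v{s}ek.
\newblock Structure of geodesics in the flag manifold $SO(7)/U(3)$.
\newblock In {\em Differential geometry and its applications}, pages 89--98. World Scientific, 2008.

\bibitem{DusekSurvey}
Z.~Du\v{s}ek.
\newblock Homogeneous geodesics and g.o. manifolds.
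\newblock {\em Note Mat.}, 38:1--15, 2018.

\bibitem{DK}
Z.~Du\v{s}ek and O.~Kowalski.
\newblock Geodesic graphs on the 13-dimensional group of Heisenberg type.
\newblock {\em Math. Nachr.}, 254/255:87--96, 2003.

\bibitem{DKN}
Z.~Du\v{s}ek, O.~Kowalski, and S.~\v{Z}. Nik\v{c}evi\'c.
\newblock New examples of Riemannian g.o. manifolds in dimension 7.
\newblock {\em Differential Geom. Appl.}, 21:65--78, 2004.

\bibitem{Gordon}
C.~S. Gordon.
\newblock Homogeneous Riemannian manifolds whose geodesics are orbits.
\newblock In {\em Topics in geometry: in memory of Joseph D'Atri}, pages 155--174. Birkh\"auser, 1996.

\bibitem{Kaplan}
A.~Kaplan.
\newblock On the geometry of groups of Heisenberg type.
\newblock {\em Bull. London Math. Soc.}, 15:35--42, 1983.

\bibitem{KN}
O.~Kowalski and S.~\v{Z}. Nik\v{c}evi\'c.
\newblock On geodesic graphs of Riemannian g.o. spaces.
\newblock {\em Arch. Math.}, 73:223--234, 1999. Appendix: 79:158--160, 2002.

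\bibitem{KV}
O.~Kowalski and L.~Vanhecke.
\newblock Riemannian manifolds with homogeneous geodesics.
\newblock {\em Boll. Un. Mat. Ital. B (7)}, 5:189--246, 1991.

\bibitem{LT}
A.~Lytchak and G.~Thorbergsson.
\newblock Curvature explosion in quotients and applications.
\newblock {\em J. Differential Geom.}, 85:117--139, 2010.

\bibitem{Onishchik}
A.~L. Onishchik.
\newblock {\em Topology of transitive transformation groups}.
\newblock Johann Ambrosius Barth, Leipzig, 1994.

\bibitem{Storm}
R.~Storm.
\newblock A new construction of naturally reductive spaces.
\newblock {\em Transform. Groups}, 23:527--553, 2018.

\bibitem{Szenthe}
J.~Szenthe.
\newblock Sur la connection naturelle \`a torsion nulle.
\newblock {\em Acta Sci. Math. (Szeged)}, 38:383--398, 1976.

\bibitem{Wilson}
E.~N. Wilson.
\newblock Isometry groups on homogeneous nilmanifolds.
\newblock {\em Geom. Dedicata}, 12:337--346, 1982.

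\end{thebibliography}

\end{document}
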